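# Strong continuum limits of weakly driven sandpile models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baňas, Gess and Neuß proved that the one-dimensional weakly driven Zhang model converges, in weak topologies, to a singular-degenerate stochastic PDE when its toppling fraction tends to zero. We prove this convergence in the norm topologies, for noise with only two moments, and with a rate for Gaussian noise. In every dimension $d\ge2$ we show that the limit is the stochastic heat equation. We also determine the limit of the one-dimensional weakly driven Bak–Tang–Wiesenfeld (BTW) model for every limiting toppling fraction $D\in[0,\frac12]$. The stochastic BTW equation appears if and only if $D=0$. Otherwise the critical height $1$ splits into the two thresholds $1\pm D/2$.

## 1 Introduction

The sandpile models of Bak, Tang and Wiesenfeld [1] and of Zhang [22] are the standard examples of self-organized criticality. Their large-scale behavior is commonly modeled by stochastic PDEs of the form
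$$dX\in\Delta\phi(X)\,dt+\mu\,dt+dW,\qquad X(0)=x_0, \tag{1.1}$$
with zero Dirichlet boundary conditions. Here $W$ is a cylindrical Wiener process in $L^2$, and $\phi$ is the maximal monotone extension of
$$\tilde\phi_1(x)=\operatorname{sgn}(x)1_{\{|x|>1\}}\quad\text{(BTW)}\qquad\text{or}\qquad\tilde\phi_2(x)=x1_{\{|x|>1\}}\quad\text{(Zhang)}.$$

A rigorous link between the lattice models and (1.1) was established by Baňas, Gess and Neuß [2]. Let $h=1/Z$ and $\tau=T/N$. The rescaled weakly driven model on $\{1,\dots,Z-1\}^d$ is
$$X_h^{n+1}=X_h^n+\tau\Delta_h\tilde\phi(X_h^n)+\zeta^n,\qquad \zeta^n=\mu\tau\mathbf 1+\sqrt{\tau/h^d}\,\xi^n,\qquad X^0_h=x_h^0, \tag{1.2}$$
where $\Delta_h$ is the discrete Dirichlet Laplacian and the $\xi^{n,j}$ are i.i.d., centered and of variance one. The *toppling fraction*
$$D_h=\tau/h^2\in\big(0,\tfrac1{2d}\big]$$
determines how much an unstable site passes to each neighbor. We write $X_h$ for the prolongation that is piecewise affine in time and piecewise constant in space, and we assume $x_h^0\to x_0$ in $L^2$.

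The main theorem of [2] concerns the Zhang model with $d=1$, finite sixth moments, and the strong CFL condition $D_h\to0$. It gives convergence in law to the solution of (1.1) for the weak topology of $L^2([0,T];L^2)$ and the weak\* topology of $L^\infty([0,T];H^{-1})$. For the BTW model, convergence is proved there only without forcing. Stronger topologies, rates, the forced BTW model, constant $D_h$ and dimension two are explored in [2] by simulation. We prove results on each of these questions.

**Theorem 1.1** (See Theorems 2.4 and 4.1 below). *Consider (1.2) with $\tilde\phi=\tilde\phi_2$. No moments beyond the second are assumed.*

1. *Let $d=1$ and $D_h\to0$. Then $X_h$ converges in law to the solution $X$ of (1.1) in the norm topology of $C([0,T];H^{-1})\cap L^2([0,T];L^2)$. Almost surely, $|X|\ge1$ almost everywhere.*
2. *Let $d\ge2$ and $\sup_hD_h<\frac1{2d}$. Then, for every $s>\frac d2-1$, $X_h$ converges in law in $L^2([0,T];H^{-s})$ to the solution of $dX=\Delta X\,dt+\mu\,dt+dW$, $X(0)=x_0$.*

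For the BTW model we treat the whole range of toppling fractions. Set
$$\tilde\phi_{1,D}(x)=\tfrac12\operatorname{sgn}(x)\big(1_{\{|x|>1-D/2\}}+1_{\{|x|>1+D/2\}}\big),\qquad\text{so that }\tilde\phi_{1,0}=\tilde\phi_1. \tag{1.3}$$

**Theorem 1.2** (See Theorem 3.1 below). *Let $d=1$, $\tilde\phi=\tilde\phi_1$ and $D_h\to D\in[0,\frac12]$. Then $X_h$ converges in law in $C([0,T];H^{-1})$ to the unique solution of (1.1) with nonlinearity $\tilde\phi_{1,D}$. The limit laws for different $D$ are mutually singular.*

Thus the strong CFL condition is necessary and sufficient for the driven BTW model to converge to the stochastic BTW equation. Regarding (1.2) as a finite difference scheme, we also obtain an error estimate.

**Theorem 1.3** (See Theorem A.1 below). *Let $d=1$, $\tilde\phi\in\{\tilde\phi_1,\tilde\phi_2\}$ and $\tau/h^2\le\frac14$. If the initial state and the noise in (1.2) are the cell averages of $x_0$ and of the increments of $W$, then*
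$$\mathbb E\sup_{t\le T}\|X_h(t)-X(t)\|_{H^{-1}}^2\le C\big(h+\tau/h^2\big).$$

**Remark 1.4.** We do not claim that this rate is optimal. We do not identify the limit of the Zhang model for $d=1$ and $D_h\to D>0$. Nor do we treat the endpoint $D_h=\frac1{2d}$ for $d\geq2$, which is the value in the planar simulations of [2], or the BTW model for $d\ge2$.

The proofs for $d=1$ rest on characterizing solutions by one energy inequality, which passes to weak limits. Convergence in $L^2$ needs more, because the energy does not see oscillations inside $(-1,1)$. We show that a solution cannot take values there: the available drift is too weak to compensate the white noise on small scales.

For $D>0$ the BTW model keeps oscillating on the lattice scale. We split each height into a number of chips and a fractional part. The noise equidistributes the fractional parts, and two pointwise inequalities for the chips bound the dissipation from below by the energy belonging to (1.3).

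Sections 1.1 and 1.2 review related work and fix notation. Section 2 treats $D_h\to0$, Section 3 the BTW model with $D>0$, and Section 4 higher dimensions. Appendix A contains the error estimate and uniqueness, and Appendix B collects facts on the discrete spaces.

### 1.1 Mathematical literature

The closest work is [2], from which we take the setting, the discrete $H^{-1}$ norm and the basic energy computation. A singular diffusion limit for a different particle system was proved in [8]. Scaling limits of stabilized Abelian sandpiles are obtained in [18, 6].

For the unforced integer sandpile on a cycle, Dall'Asta [10] showed that the activity is a staircase function of the density with values $0,\frac12,1$; see also [13]. The function (1.3) is this staircase, shifted by the mean fractional part. To our knowledge it has not previously been derived as the nonlinearity of a macroscopic evolution equation. Integer and fractional parts of real heights also play a role in the continuous Abelian sandpile [16].

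Equations like (1.1) are surveyed in [9]. For bounded $\phi$, limit solutions are studied in [14], and solutions in the sense of variational inequalities in [17], where the noise is assumed to be $L^2$-valued. An implicit finite element scheme for continuous coercive nonlinearities, covering white noise for $d=1$, is shown to converge in [3]. The general rates in [15] require strong monotonicity and additional regularity.

Our notion of solution is an instance of the Brezis–Ekeland principle [7], with convex functions of measures as in [11]. This principle is applied to stochastic equations in [4, 5] and to time discretizations in [21]. Identifying limits through lower bounds on the dissipation is in the spirit of [20].

### 1.2 Notation

Except in Section 4, $d=1$. Let $Q=(0,T)\times(0,1)$ and $t_n=n\tau$. Constants $C$ do not depend on $h$ or $\tau$. Put $e_k=\sqrt2\sin(k\pi\,\cdot)$, $\lambda_k=\pi^2k^2$ and $f_k=\langle f,e_k\rangle$. Then $\|f\|_{H^{-s}}^2=\sum_k\lambda_k^{-s}f_k^2$ and $\sum_k\lambda_k^{-1}=\frac16$.

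For grid functions $u,v\in\mathbb R^{Z-1}$, extended by zero to $j=0,Z$, let
$$\langle u,v\rangle_0=h\sum_ju_jv_j,\qquad\langle u,v\rangle_{\pm1}=\langle(-\Delta_h)^{\pm1}u,v\rangle_0 .$$
With $K_j=[jh-\frac h2,jh+\frac h2)$, define
$$I_hu=\sum_ju_j1_{K_j},\qquad(A_hf)_j=\frac1h\int_{K_j}f .$$
Thus $\langle I_hu,f\rangle=\langle u,A_hf\rangle_0$.

Let $e_k^h$ be the restriction of $e_k$ to the grid, and $s_k=\frac{\sin(k\pi h/2)}{k\pi h/2}$. Then
$$A_he_k=s_ke_k^h,\qquad-\Delta_he_k^h=\lambda_ks_k^2e_k^h.$$
The vectors $(e_k^h)_{k<Z}$ are orthonormal for $\langle\cdot,\cdot\rangle_0$, and $4k^2\le\lambda_ks_k^2\le4h^{-2}$ for $k<Z$. The diagonal entries of $(-\Delta_h)^{-1}$ are $jh^2(1-jh)$, so its trace is $(1-h^2)/6$.

We call $\tilde\phi\not\equiv0$ *admissible* if it is odd, nondecreasing and satisfies $|\tilde\phi(x)|\le|x|$. All nonlinearities above are admissible. Let $\psi(x)=\int_0^x\tilde\phi$, let $\phi=\partial\psi$, and let $\psi^*$ be the convex conjugate of $\psi$. Young's inequality $xy\le\psi(x)+\psi^*(y)$ is an equality exactly when $y\in\phi(x)$. For $g\in L^2$ and $f\in H^{-1}$ set
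$$\Psi^*(g)=\int_0^1\psi^*(g),\qquad\Psi(f)=\sup_{\eta\in C_c^\infty(0,1)}\big(\langle f,\eta\rangle-\Psi^*(\eta)\big).$$
By Lemma B.1, $\Psi(f)=\int\psi(f)$ for $f\in L^2$, and $f$ is a finite measure whenever $\Psi(f)<\infty$. We then write $f^{\rm ac}$ for the density of its absolutely continuous part.

## 2 Continuum limit for vanishing toppling fraction

Let $\tilde\phi$ be admissible, $x_0\in L^2$ and $\mu\in\mathbb R$.

**Definition 2.1.** A *solution* of (1.1) consists of a probability space with a normal filtration, a cylindrical Wiener process $W=\sum_k\beta_ke_k$, an adapted $X\in L^2(\Omega;C([0,T];H^{-1}))$ and a progressively measurable $Y\in L^2(\Omega\times[0,T];L^2)$ such that
$$X_k(t)=(x_0)_k+\mu_kt-\lambda_k\int_0^tY_k\,dr+\beta_k(t)\qquad\text{for all }k,t, \tag{2.1}$$
and
$$\mathbb E\|X(T)\|_{H^{-1}}^2+2\,\mathbb E\int_0^T\big(\Psi(X)+\Psi^*(Y)\big)dt\le\|x_0\|_{H^{-1}}^2+\frac T6+2\,\mathbb E\int_0^T\langle X,\mu\rangle_{H^{-1}}dt. \tag{2.2}$$

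**Remark 2.2.** Suppose that (2.1) holds and $X\in L^2(\Omega\times Q)$. Summing Itô's formula for $X_k^2/\lambda_k$ gives equality in (2.2) with $\langle X,Y\rangle$ in place of $\Psi(X)+\Psi^*(Y)$. In this case (2.2) is therefore equivalent to $Y\in\phi(X)$ almost everywhere.

For $\tilde\phi_2$, (2.2) implies $X\in L^2(\Omega\times Q)$ by Lemma B.1. Hence our solutions are exactly the weak solutions of [2], which have $H^{-1}$-continuous versions by [19, Theorem 4.2.5]. For bounded $\tilde\phi$, (2.2) gives a meaning to $Y\in\phi(X)$ when $X$ is a measure.

**Assumption 2.3.** We let $h\to0$ along a sequence, with $\tau=\tau(h)$ and $D_h\le\frac1{2d}$. The $\xi^{n,j}$ are i.i.d., centered and of variance one, and their law does not depend on $h$. The initial states are deterministic, and $I_hx_h^0\to x_0$ in $L^2$.

**Theorem 2.4.** *Equation (1.1) has a solution, which is unique pathwise and in law. If Assumption 2.3 holds and $D_h\to0$, then $X_h\to X$ in law in $C([0,T];H^{-1})$. For $\tilde\phi=\tilde\phi_2$ we have $|X|\ge1$ almost everywhere, and the convergence holds in $C([0,T];H^{-1})\cap L^2(Q)$.*

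### 2.1 Properties of solutions

For $\ell\in(0,1)$ let $R=(1-\ell^2\Delta)^{-1}$. This operator convolves the odd $2$-periodic extension of its argument with $\frac1{2\ell}e^{-|x|/\ell}$. Its kernel is symmetric and satisfies $0\le R(x,y)\le\frac1{2\ell}e^{-|x-y|/\ell}$. Jensen's inequality gives $\Psi^*(Rg)\le\Psi^*(g)$. By duality and Lemma B.1, also $\Psi(Rf)\le\Psi(f)$.

**Lemma 2.5.** *Let $(X,Y)$ be a solution, and let $\gamma_i=\Psi(X)+\Psi^*(Y)-\langle R^iX,Y\rangle$ for $i=1,2$. Then $\gamma_i\ge0$ and $\mathbb E\int_0^T\gamma_i\,dt\le C\ell$. Moreover, almost surely, for all $t$,*
$$\|X(t)\|_{H^{-1}}^2+2\int_0^t\big(\Psi(X)+\Psi^*(Y)\big)dr=\|x_0\|_{H^{-1}}^2+\frac t6+2\int_0^t\langle X,\mu\,dr+dW\rangle_{H^{-1}}. \tag{2.3}$$

*Proof.* Young's inequality gives $\gamma_i\ge0$. Let $r_k=(1+\ell^2\lambda_k)^{-1}$. Sum Itô's formula for $r_k^iX_k^2/\lambda_k$ over $k$, take expectations, and subtract the result from (2.2). With $c_k=(1-r_k^i)/\lambda_k\geq0$, this gives
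$$2\,\mathbb E\int_0^T\gamma_i\,dt\le\sum_kc_k\Big((x_0)_k^2+T+2\mu_k\,\mathbb E\int_0^TX_k\,dt\Big).$$
The right side is at most $C\ell$, because $c_k\le\min\{\lambda_k^{-1},2\ell^2\}\le\sqrt2\,\ell\lambda_k^{-1/2}$. Letting $\ell\to0$ in the same Itô formula, without expectations, yields (2.3). ∎

**Proposition 2.6.** *Let $(X,Y)$ be a solution, and suppose that $\tilde\phi$ is constant on an open interval $J$. Then $X^{\rm ac}\notin J$ almost everywhere on $\Omega\times Q$.*

*Proof.* Let $V=RX$. By Lebesgue's differentiation theorem for measures, $V\to X^{\rm ac}$ almost everywhere as $\ell\to0$. By (2.1), for almost every $x$,
$$dV(t,x)=\big(\ell^{-2}(RY-Y)+R\mu\big)(t,x)\,dt+dM(t,x).$$
Here $M(\cdot,x)$ is a Brownian motion with variance parameter $\sigma_\ell^2(x)=\int R(x,y)^2dy$. We have $\ell\sigma_\ell^2\le\frac14$ and $\ell\sigma_\ell^2\to\frac14$ on $(0,1)$.

Let $c$ be the value of $\tilde\phi$ on $J$. Take $F$ with $F'\in C_c^1(J)$, and let $\delta$ be the distance from $\operatorname{supp}F'$ to $\mathbb R\setminus J$. For $v\in\operatorname{supp}F'$, testing the definition of $\psi^*$ at $v\pm\delta$ gives
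$$\psi(v)+\psi^*(y)-vy\ge\delta|y-c|.$$
We apply this with $v=V$ and with both $y=Y$ and $y=RY$, and obtain
$$\int_0^1|F'(V)|\,|RY-Y|\,dx\le C(\gamma_1+\gamma_2).$$
By Itô's formula and Lemma 2.5, it follows that
$$dF(V)=b_\ell\,dt+F'(V)\,dM\qquad\text{with}\quad\mathbb E\int_Q|b_\ell|\le C/\ell. \tag{2.4}$$

Fix $s>0$. On $\Omega\times(0,T-s\ell)\times(0,1)$ consider $\mathcal N(t,x)=\int_t^{t+s\ell}F'(V)\,dM$. Since $F$ is bounded, $F(V)\to F(X^{\rm ac})$ in $L^1$. By continuity of translations, $F(V(\cdot+s\ell))-F(V)\to0$ in $L^1$. Hence (2.4) gives
$$\limsup_{\ell\to0}\|\mathcal N\|_{L^1}\le Cs.$$
The Burkholder–Davis–Gundy inequality and Itô's isometry give
$$\|\mathcal N\|_{L^4}^4\le Cs^2,\qquad\lim_{\ell\to0}\|\mathcal N\|_{L^2}^2=\frac s4\,\mathbb E\int_QF'(X^{\rm ac})^2 .$$
The constants do not depend on $s$. From $\|\mathcal N\|_{L^2}^2\le\|\mathcal N\|_{L^1}^{2/3}\|\mathcal N\|_{L^4}^{4/3}$ we conclude that $\mathbb E\int_QF'(X^{\rm ac})^2\le Cs^{1/3}$. As $s$ and $F$ were arbitrary, the claim follows. ∎

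### 2.2 A priori estimates

We write $X^n=X_h^n$, $Y^n=\tilde\phi(X^n)$ and $U^n=X^n+\tau\Delta_hY^n$. Then
$$\|U^n\|_{-1}^2=\|X^n\|_{-1}^2-2\tau\mathcal D^n,\qquad\mathcal D^n:=\langle X^n+\tfrac\tau2\Delta_hY^n,Y^n\rangle_0 .$$
Since $\|Y^n\|_0^2\le\langle X^n,Y^n\rangle_0$, the dissipation $\mathcal D^n$ satisfies
$$\mathcal D^n\ge\langle X^n,Y^n\rangle_0-2D_h\|Y^n\|_0^2\ge0. \tag{2.5}$$
For $\lambda\ge0$ let $G_\lambda=(\lambda-\Delta_h)^{-1}$, $q_\lambda(u)=\langle G_\lambda u,u\rangle_0$, and
$$\Theta_\lambda=\max_{n\le N}\Big|\sum_{i<n}\big(q_\lambda(X^{i+1})-q_\lambda(U^i)\big)\Big|.$$

**Lemma 2.7.** *Suppose that $D_h\le\frac14$ or $\tilde\phi=\tilde\phi_1$. Then, for $n\le N$,*
$$\mathbb E\|X^n\|_{-1}^2+2\tau\sum_{i<n}\mathbb E\mathcal D^i\le\|x_h^0\|_{-1}^2+\frac{t_n}6+2\tau\sum_{i=1}^n\mathbb E\langle X^i,\mu\mathbf 1\rangle_{-1}. \tag{2.6}$$
*Furthermore $\mathbb E\Theta_\lambda\le C(1+\lambda)^{-1/2}$, and*
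$$\mathbb E\max_{n\le N}\|X^n\|_{-1}^2+\tau\sum_{n<N}\mathbb E\big(\|Y^n\|_0^2+\|I_hX^n\|_{L^1}\big)\le C. \tag{2.7}$$

*Proof.* We have $X^{n+1}=U^n+\zeta^n$, with $\zeta^n$ independent of $U^n$. Expanding the square and using $\operatorname{Tr}(-\Delta_h)^{-1}\le\frac16$ gives (2.6).

The finite number $S=\max_n\mathbb E\|X^n\|_{-1}^2$ thus satisfies $S\le C+C\sqrt S$. So $S$ and $\tau\sum_n\mathbb E\mathcal D^n$ are bounded. By (2.5), in both cases $\langle X^n,Y^n\rangle_0\le2\mathcal D^n+1$. Since $|x|\le C(1+x\tilde\phi(x))$, this bounds the sum in (2.7).

The $i$-th summand in $\Theta_\lambda$ equals $2\langle G_\lambda U^i,\zeta^i\rangle_0+q_\lambda(\zeta^i)$. We have
$$\|G_\lambda U^i\|_0^2\le\frac{\|X^i\|_{-1}^2}{4+\lambda},\qquad\mathbb Eq_\lambda(\zeta^i)\le C\tau\operatorname{Tr}G_\lambda\le\frac{C\tau}{\sqrt{1+\lambda}}.$$
Doob's inequality for the martingale part now bounds $\mathbb E\Theta_\lambda$. Finally, $\max_n\|X^n\|_{-1}^2\le\|x_h^0\|_{-1}^2+\Theta_0$. ∎

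**Lemma 2.8.** *Suppose that $D_h\to0$ or $\tilde\phi=\tilde\phi_1$. Then, for every $\varepsilon>0$,*
$$\lim_{\lambda\to\infty}\limsup_{h\to0}\mathbb P\Big(\max_{n\le N}q_\lambda(X^n)>\varepsilon\Big)=0.$$

*Proof.* The matrix $\lambda G_\lambda$ is symmetric and substochastic. Young's inequality therefore gives $\langle\lambda G_\lambda X^n,Y^n\rangle_0\le\langle X^n,Y^n\rangle_0$. Since $G_\lambda\Delta_h=\lambda G_\lambda-1$, we get
$$q_\lambda(U^n)\le q_\lambda(X^n)+\tau^2\|Y^n\|_1^2.$$
Hence, for $m\le n$,
$$q_\lambda(X^n)\le q_\lambda(X^m)+4D_h\tau\sum_{m\le i<n}\|Y^i\|_0^2+2\Theta_\lambda .$$
If $D_h\to0$, take $m=0$ and use $q_\lambda(x_h^0)\le C/\lambda$ and Lemma 2.7.

If $\tilde\phi=\tilde\phi_1$, then $\|Y^i\|_0\le1$. Fix $\delta>0$, let $\tau\le\delta/2$, and put $\Sigma=\tau\sum_{i<N}\|I_hX^i\|_{L^1}$. For $t_n\le\delta$ take $m=0$. Otherwise choose $m<n$ with $t_n-t_m\le\delta$ and $\|I_hX^m\|_{L^1}\le2\Sigma/\delta$. Since $q_\lambda(u)\le2\|I_hu\|_{L^1}^2\operatorname{Tr}G_\lambda$, we obtain
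$$\max_nq_\lambda(X^n)\le C\lambda^{-1}+C\lambda^{-1/2}\delta^{-2}\Sigma^2+2\delta+2\Theta_\lambda .$$
As $\mathbb E\Sigma\le C$, the claim follows with $\delta=\varepsilon/4$. ∎

### 2.3 Construction of limit points

Let $Y_h=I_hY^n$ on $[t_n,t_{n+1})$. Let $\beta_{h,k}$ be the piecewise affine function with
$$\beta_{h,k}(t_n)=\sqrt{\tau/h}\sum_{i<n}\langle\xi^i,e_k^h\rangle_0.$$

**Lemma 2.9.** *Suppose that $D_h\to0$ or $\tilde\phi=\tilde\phi_1$. Every subsequence has a further subsequence along which, after a change of probability space,*

- *$X_h\to X$ almost surely in $C([0,T];H^{-1})$;*
- *$Y_h\to Y$ almost surely in $H^{-1}(Q)$ and weakly in $L^2(\Omega\times Q)$.*

*The limit satisfies all requirements of Definition 2.1 except possibly (2.2). Moreover,*
$$\mathbb E\|X(T)\|_{H^{-1}}^2+2\limsup_{h\to0}\tau\sum_{n<N}\mathbb E\mathcal D^n\le\|x_0\|_{H^{-1}}^2+\frac T6+2\,\mathbb E\int_0^T\langle X,\mu\rangle_{H^{-1}}dt. \tag{2.8}$$

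*Proof.* For fixed $K<Z$, the vectors $(h^{-1/2}\langle\xi^n,e_k^h\rangle_0)_{k\le K}$ are i.i.d. in $n$ and have identity covariance. By Lindeberg's theorem they are asymptotically standard normal, so their squares are uniformly integrable. The invariance principle for triangular arrays then shows that the $\beta_{h,k}$ converge jointly to independent Brownian motions $\beta_k$.

By (1.2),
$$(X_h(t))_k=\big(I_h(x_h^0+\mu t\mathbf 1)\big)_k-\lambda_ks_k^2\int_0^t(Y_h)_k\,dr+s_k\beta_{h,k}(t). \tag{2.9}$$
With (2.7), each $(X_h)_k$ is therefore tight in $C([0,T])$. By Lemma B.2(i),
$$\sup_t\sum_{\lambda_k\ge\lambda}\lambda_k^{-1}(X_h(t))_k^2\le2\max_nq_\lambda(X^n).$$
Lemma 2.8 thus gives tightness of $X_h$ in $C([0,T];H^{-1})$. Also $Y_h$ is tight in $H^{-1}(Q)$ by (2.7). Skorokhod's theorem, applied to $(X_h,Y_h,(\beta_{h,k})_k)$, and (2.7) give the stated convergences and integrability. Equation (2.9) turns into (2.1).

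We use the augmented filtration generated by $X$ and the $\beta_k$. The increments of the $\beta_{h,k}$ after time $t+\tau$ are independent of the discrete processes up to time $t$. Hence $W$ is a Wiener process for this filtration. By (2.1), $\int_0^tY\,dr$ is adapted, so $Y$ has a progressively measurable version.

By Lemma B.2(ii) and (iii), we have $\|x_h^0\|_{-1}\to\|x_0\|_{H^{-1}}$ and
$$|\langle u,\mathbf 1\rangle_{-1}-\langle I_hu,1\rangle_{H^{-1}}|\le\sqrt h\,\|u\|_{-1}.$$
So the right side of (2.6) with $n=N$ converges to that of (2.8). On the left we use $\|I_hX^N\|_{H^{-1}}\le\|X^N\|_{-1}$ and Fatou's lemma. ∎

### 2.4 Identification of limit points and proof of Theorem 2.4

For a probability density $\chi\in C_c^\infty(Q)$ and a space-time grid function $f$, define the local average
$$[f]_\chi=\sum_{n,j}f^{n,j}\int_{t_n}^{t_{n+1}}\!\!\int_{K_j}\chi .$$
In the next statement, the limiting nonlinearity may differ from the one in the scheme.

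**Proposition 2.10.** *In the setting of Lemma 2.9, let $\bar\psi$ be the potential of an admissible function. Suppose that there are grid functions $d_h\ge0$, determined by $X_h$, such that*
$$\tau h\sum_{n<N,\,j}\mathbb E\,d_h^{n,j}\le\tau\sum_{n<N}\mathbb E\mathcal D^n+o(1), \tag{2.10}$$
*and, for every $\chi$,*
$$\mathbb E[d_h]_\chi\ge\mathbb E\big(\bar\psi([X_h]_\chi)+\bar\psi^*([Y_h]_\chi)\big)-o(1). \tag{2.11}$$
*Then every limit point $(X,Y)$ solves (1.1) with $\phi=\partial\bar\psi$.*

*Proof.* Let $\rho_\varepsilon$ be a mollifier on $\mathbb R^2$ of radius $\varepsilon$, and let $Q_\varepsilon=(\varepsilon,T-\varepsilon)\times(\varepsilon,1-\varepsilon)$. Apply (2.11) with $\chi=\rho_\varepsilon(z-\cdot)$, let $h\to0$, and integrate over $z\in Q_\varepsilon$. Fatou's lemma, $d_h\ge0$ and (2.10) give
$$\mathbb E\int_{Q_\varepsilon}\big(\bar\psi(\rho_\varepsilon*X)+\bar\psi^*(\rho_\varepsilon*Y)\big)\le\limsup_{h\to0}\tau\sum_{n<N}\mathbb E\mathcal D^n .$$
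For $t\in(0,T)$ and $\eta\in C_c^\infty(0,1)$, Young's inequality yields
$$\liminf_{\varepsilon\to0}\int_\varepsilon^{1-\varepsilon}\bar\psi\big((\rho_\varepsilon*X)(t,x)\big)\,dx\ge\langle X(t),\eta\rangle-\bar\Psi^*(\eta).$$
This lower limit is thus at least $\bar\Psi(X(t))$. Moreover, $\rho_\varepsilon*Y\to Y$ almost everywhere, and $\bar\psi^*$ is lower semicontinuous. Fatou's lemma and (2.8) now give (2.2). ∎

*Proof of Theorem 2.4.* Take $\bar\psi=\psi$ and
$$d_h^{n,j}=X^{n,j}Y^{n,j}=\psi(X^{n,j})+\psi^*(Y^{n,j}).$$
Then (2.10) follows from (2.5), (2.7) and $D_h\to0$, while (2.11) is Jensen's inequality. So every limit point is a solution. Uniqueness is Corollary A.2, and it implies convergence of the whole sequence.

Now let $\tilde\phi=\tilde\phi_2$, so that $1+2\psi(x)=\max\{1,x^2\}$. Proposition 2.6 gives $|X|\ge1$ almost everywhere. We work along a subsequence from Lemma 2.9. By (2.10), (2.8) and (2.3),
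$$\limsup_{h\to0}\tau h\sum_{n<N,\,j}\mathbb E\big(\psi(X^{n,j})+\psi^*(Y^{n,j})\big)\le\mathbb E\int_Q\big(\psi(X)+\psi^*(Y)\big).$$
By weak lower semicontinuity, the $\psi^*$-terms can be removed from both sides. We also have $\tau\|X^N\|_0^2\le4D_h\|X^N\|_{-1}^2$. Consequently,
$$\limsup_{h\to0}\mathbb E\|X_h\|_{L^2(Q)}^2\le\limsup_{h\to0}\tau\sum_{n\le N}\mathbb E\|X^n\|_0^2\le\mathbb E\int_Q\big(1+2\psi(X)\big)=\mathbb E\|X\|_{L^2(Q)}^2 .$$
Thus $X_h$ is bounded in $L^2(\Omega\times Q)$, its weak limit is $X$, and the norms converge. The convergence is therefore strong. ∎

## 3 Continuum limit for the BTW model with arbitrary toppling fraction

**Theorem 3.1.** *Let Assumption 2.3 hold with $\tilde\phi=\tilde\phi_1$ and $D_h\to D\in[0,\frac12]$. Then $X_h$ converges in law in $C([0,T];H^{-1})$ to the solution $X$ of (1.1) with nonlinearity $\tilde\phi_{1,D}$. Almost surely,*
$$|X^{\rm ac}|\in\{1-\tfrac D2,\,1+\tfrac D2\}\quad\text{almost everywhere on }Q. \tag{3.1}$$
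*In particular, the limit laws for different $D$ are mutually singular.*

Convergence for $D=0$ is contained in Theorem 2.4, so let $D>0$. Put $a=1-\frac D2$ and $\Gamma(r)=\max\{0,\frac r2,r-\frac12\}$. The potential of $\tilde\phi_{1,D}$ and its conjugate are given by
$$\psi_D(x)=D\sum_\pm\Gamma\Big(\frac{\pm x-a}D\Big),\qquad\psi_D^*(y)=a|y|+D\big(|y|-\tfrac12\big)_+\quad(|y|\le1). \tag{3.2}$$

We will verify (2.11) for $\psi_D$. Fix $\chi$ and omit it from the notation. Until the proof of Theorem 3.1, $X$ and $Y$ denote the grid functions. For random variables depending on $h$, write $A\preceq B$ if $\mathbb E(A-B)_+\to0$, and $A\approx B$ if $\mathbb E|A-B|\to0$.

Let $(\mathsf Sf)^{n,j}=f^{n,j+1}$ and $(\mathsf Tf)^{n,j}=f^{n+1,j}$. Since $\chi$ is smooth and compactly supported,
$$[\mathsf Sf]\approx[f]\approx[\mathsf Tf]\quad\text{for uniformly bounded }f. \tag{3.3}$$

### 3.1 Equidistribution of the fractional parts

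Decompose
$$X=1+D_h(m-1+\theta),\qquad m\in\mathbb Z,\quad\theta\in(0,1].$$
Then $Y=1$ exactly when $m\ge1$. Topplings change $X$ by multiples of $D_h$, so
$$\theta^{n+1,j}\equiv\theta^{n,j}+\zeta^{n,j}/D_h\pmod1. \tag{3.4}$$
Let $\mathcal C^{n,j}$ be the event that $\theta^{n,j}+\zeta^{n,j}/D_h\notin(0,1]$. Outside $\mathcal C$,
$$\mathsf Tm=m+\mathsf SY+\mathsf S^{-1}Y-2Y. \tag{3.5}$$

**Lemma 3.2.** *We have $[1_{\mathcal C}]\approx0$, $[\theta]\approx\frac12$ and $[(\theta-\frac12)Y]\approx0$.*

*Proof. Step 1.* For small $|s|$ we have $|\mathbb Ee^{is\xi}|\le e^{-s^2/4}$. Since $\sqrt{\tau/h}/D_h\to0$, (3.4) gives, for each fixed integer $l\neq0$ and small $h$,
$$\big|\mathbb Ee^{2\pi il\theta^{n,j}}\big|\le\exp\big(-\pi^2l^2t_n/(hD_h^2)\big).$$
Thus $\theta^{n,j}$ becomes uniformly distributed along every sequence of indices with $t_n$ bounded away from zero. Also $\mathbb E|\zeta^{n,j}|\to0$. Uniformly on a neighborhood of $\operatorname{supp}\chi$, it follows that
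$$\mathbb P(\mathcal C)\to0,\qquad\mathbb E|\mathsf T\theta-\theta|\to0,\qquad\mathbb E\theta\to\tfrac12 .$$
This proves the first claim.

By (3.4), the values of $\theta$ at different sites are independent. Hence $\theta_L=\frac1L\sum_{l<L}\mathsf S^l(\theta-\frac12)$ satisfies
$$\limsup_{h\to0}\mathbb E[|\theta_L|]\le L^{-1/2}. \tag{3.6}$$
Since $[\theta-\frac12]\approx[\theta_L]$ for every $L$, the second claim follows.

*Step 2.* Fix $M$ and let $\bar Y=\frac1M\sum_{i<M}\mathsf T^iY$. By (1.2),
$$M\tau\Delta_h\bar Y^n=X^{n+M}-X^n-\sum_{i<M}\zeta^{n+i}.$$
Testing with $-\bar Y^n$, which is bounded by one, gives
$$MD_h\,h\sum_j(\bar Y^{n,j+1}-\bar Y^{n,j})^2\le\|I_hX^{n+M}\|_{L^1}+\|I_hX^n\|_{L^1}+\sum_{i<M}\|I_h\zeta^{n+i}\|_{L^1}.$$
By (2.7), therefore, $\limsup_h\mathbb E[(\mathsf S\bar Y-\bar Y)^2]\le C/M$.

From (3.3) and Step 1 we have
$$[(\theta-\tfrac12)Y]\approx[(\theta-\tfrac12)\bar Y]\approx\frac1L\sum_{l<L}\big[\mathsf S^l(\theta-\tfrac12)\,\mathsf S^l\bar Y\big].$$
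Replacing $\mathsf S^l\bar Y$ by $\bar Y$ and using (3.6), we get
$$\limsup_{h\to0}\mathbb E\big|[(\theta-\tfrac12)Y]\big|\le L^{-1/2}+CLM^{-1/2}.$$
Let $M\to\infty$ and then $L\to\infty$. ∎

### 3.2 A lower bound for the dissipation and proof of Theorem 3.1

Let $P=1_{\{m\ge1\}}$ and $H=1_{\{m\le-1\}}$. Define
$$p=[P],\qquad b=[P\,\mathsf SP],\qquad v=[H],\qquad w=[(m-1)_+].$$
These are the local densities of toppling sites, adjacent toppling pairs, holes and surplus chips.

**Lemma 3.3.** *We have $\Gamma([m])+(p-\frac12)_+\preceq w+b$.*

*Proof.* The pointwise bounds $m\le(m-1)_++P-H$ and $P\,\mathsf SP\ge P+\mathsf SP-1$ give
$$[m]\le w+p-v,\qquad(2p-1)_+\preceq b. \tag{3.7}$$
Outside $\mathcal C$ we claim that
$$P\le(m-1)_++P(\mathsf SP+\mathsf S^{-1}P)+\mathsf TH, \tag{3.8}$$
$$1-P\le H+(1-P)(2-\mathsf SP-\mathsf S^{-1}P)+\mathsf T1_{\{m\ge2\}}. \tag{3.9}$$

For (3.8), suppose that $P=1$ and that the first two terms on the right vanish. Then $m=1$ and $\mathsf S^{\pm1}Y\le0$, so (3.5) gives $\mathsf Tm\le-1$.

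For (3.9), suppose that $P=0$ and that the first two terms on the right vanish. Then $m=0$, hence $Y=0$, and $\mathsf S^{\pm1}Y=1$. So (3.5) gives $\mathsf Tm=2$.

We average both inequalities, using (3.3), Lemma 3.2 and $1_{\{m\ge2\}}\le(m-1)_+$. Only indicator functions are shifted. The result is
$$p\preceq w+2b+v,\qquad1-p\preceq v+(2-4p+2b)+w .$$
Inserting each of these bounds into (3.7) yields
$$\tfrac12[m]+(p-\tfrac12)_+\preceq w+b.$$
The other two branches of $\Gamma$ follow from (3.7) alone. Indeed $(p-\frac12)_+\preceq b$, and
$$[m]-\tfrac12+(p-\tfrac12)_+\le w+(2p-1)_+\preceq w+b.\qquad∎$$

**Proposition 3.4.** *Let $d_h=Y\big(X+\frac{D_h}2(\mathsf SY+\mathsf S^{-1}Y-2Y)\big)$. Then $d_h\ge0$, $h\sum_jd_h^{n,j}=\mathcal D^n$, and*
$$\psi_D([X])+\psi_D^*([Y])\preceq[d_h].$$

*Proof.* Where $Y\ne0$ we have $d_h\ge|X|-2D_h\ge0$. The second claim is the definition of $\mathcal D^n$.

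The process $-X$ also solves a scheme satisfying Assumption 2.3, so Lemmas 3.2 and 3.3 apply to it. We mark the quantities belonging to $\pm X$ by the superscript $\pm$. Then $Y=P^+-P^-$ and
$$XY=\sum_\pm P^\pm\big(1+D_h(m^\pm-1+\theta^\pm)\big).$$
By (3.3), $[d_h]\approx[XY]-D_h[Y^2]+D_h[Y\,\mathsf SY]$. With $a_h=1-D_h/2$, this becomes
$$[d_h]\approx\sum_\pm\big(a_hp^\pm+D_h(w^\pm+b^\pm)\big)+D_h\sum_\pm[(\theta^\pm-\tfrac12)P^\pm]-D_h[P^+\mathsf SP^-+P^-\mathsf SP^+].$$

Let $p_*=\min\{p^+,p^-\}$. The last average is $\preceq2p_*$. For the middle sum, observe that
$$\sum_\pm(\theta^\pm-\tfrac12)P^\pm=(\theta^+-\tfrac12)Y+(\theta^++\theta^--1)P^-\ge(\theta^+-\tfrac12)Y-P^- .$$
By Lemma 3.2, its average is $\succeq-p^-$. By symmetry it is also $\succeq-p^+$, and hence $\succeq-p_*$.

Since $D_h\le\frac12$,
$$a_h(p^++p^-)-3D_hp_*=a_h|[Y]|+(2-4D_h)p_*\ge a_h|[Y]| .$$
Lemma 3.3 therefore gives
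$$[d_h]\succeq a_h|[Y]|+D_h\sum_\pm(p^\pm-\tfrac12)_++D_h\sum_\pm\Gamma([m^\pm]).$$
We have $|[Y]|\le\max\{p^+,p^-\}$, and $D_h[m^\pm]\approx\pm[X]-a_h$ by Lemma 3.2. By (3.2), the right side is thus $\succeq\psi_{D_h}^*([Y])+\psi_{D_h}([X])$. Finally, $\psi_{D_h}\to\psi_D$ uniformly on $\mathbb R$, and $\psi_{D_h}^*\to\psi_D^*$ uniformly on $[-1,1]$. ∎

*Proof of Theorem 3.1.* For $D>0$, Lemma 2.9 and Propositions 2.10 and 3.4 show that every subsequence has a further subsequence converging to a solution with nonlinearity $\tilde\phi_{1,D}$. By Corollary A.2, the whole sequence converges.

For every $D\geq0$, the function $\tilde\phi_{1,D}$ is locally constant away from the points $\pm1\pm\frac D2$. Proposition 2.6 gives (3.1). This is a Borel property of the path, because $X^{\rm ac}=\lim_{\ell\to0}RX$ almost everywhere. No path has it for two different values of $D$. ∎

## 4 Continuum limit for the Zhang model in higher dimensions

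Let $d\ge2$. We use the product versions of the objects in Section 1.2, with $\langle u,v\rangle_0=h^d\sum_ju_jv_j$. For $k\in\mathbb N^d$ we now have $\lambda_k=\pi^2|k|^2$ and $s_k=\prod_is_{k_i}$. Moreover $\|e_k^h\|_0\in\{0,1\}$ and
$$-\Delta_he_k^h=\lambda_k^he_k^h,\qquad\lambda_k^h=\pi^2\sum_ik_i^2s_{k_i}^2\ge s_k^2\lambda_k .$$
Let $P_h=1+\tau\Delta_h$. We compare $X_h$ with the prolongation $O_h$ of the linear scheme
$$O^{n+1}=P_hO^n+\zeta^n,\qquad O^0=x_h^0.$$

**Theorem 4.1.** *Let Assumption 2.3 hold with $\tilde\phi=\tilde\phi_2$ and $\kappa:=1-2d\sup_hD_h>0$. Then*
$$\mathbb E\int_0^T\|X_h-O_h\|_{L^2}^2\,dt\to0 .$$
*For every $s>\frac d2-1$, $X_h$ converges in law in $L^2([0,T];H^{-s})$ to the solution of $dX=\Delta X\,dt+\mu\,dt+dW$, $X(0)=x_0$.*

The matrix $P_h$ has nonnegative entries, and its diagonal entries are at least $\kappa$. Since $\tau\lambda_k^h\le2-2\kappa$,
$$1-|1-\tau\lambda_k^h|\ge\kappa\tau\lambda_k^h . \tag{4.1}$$

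**Lemma 4.2.** *Let $(t_n,jh)\to(t,x)\in(0,T)\times(0,1)^d$. Then $\mathbb P(|O^{n,j}|\le M)\to0$ for every $M\ge1$.*

*Proof.* Up to a constant, $O^{n,j}$ is a linear combination of independent copies of $\xi$, with coefficients $c_{i,l}=\sqrt{\tau/h^d}\,P_h^i(j,l)$ for $i<n$. Its variance is
$$\sum_{i,l}c_{i,l}^2=\sum_{k\in\{1,\dots,Z-1\}^d}e_k(jh)^2\,\tau\sum_{i<n}(1-\tau\lambda_k^h)^{2i}.$$
By Fatou's lemma, the lower limit is at least $\int_0^t\sum_ke^{-2\lambda_kr}e_k(x)^2\,dr$. This integral is infinite, because the Dirichlet heat kernel at $(x,x)$ is of order $r^{-d/2}$ as $r\to0$.

It follows that $\sum_{i,l}\min\{c_{i,l}^2,1\}\to\infty$. Indeed, along subsequences where $\tau/h^d$ is bounded, the coefficients are bounded. Along subsequences where $\tau/h^d\to\infty$, we have $c_{i,j}\ge\kappa^i\sqrt{\tau/h^d}\to\infty$ for each fixed $i$.

Let $\mathcal Q(\eta,r)=\sup_y\mathbb P(y\le\eta\le y+r)$. The Kolmogorov–Rogozin inequality [12] states that, for independent $\eta_\alpha$ and $0<r_\alpha\le r$,
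$$\mathcal Q\Big(\sum_\alpha\eta_\alpha,r\Big)\le Cr\Big(\sum_\alpha r_\alpha^2\big(1-\mathcal Q(\eta_\alpha,r_\alpha)\big)\Big)^{-1/2}$$
with an absolute constant $C$. Choose $r_0\in(0,1]$ with $\mathcal Q(\xi,r_0)<1$. Applying the inequality to the nonzero terms, with $r=2M$ and $r_{i,l}=r_0\min\{c_{i,l},1\}$, proves the claim. ∎

*Proof of Theorem 4.1.* Write $\tilde\phi_2(x)=x-g(x)$ with $g(x)=x1_{\{|x|\le1\}}$. The difference $V^n=X^n-O^n$ satisfies
$$V^{n+1}=P_hV^n-\tau\Delta_hg(X^n),\qquad V^0=0.$$
In each eigenmode this is a convolution in time. By (4.1), its kernel has $\ell^1$ norm at most $1/\kappa$. Therefore
$$\tau\sum_{n\le N}\mathbb E\|V^n\|_0^2\le\kappa^{-2}\nu_h,\qquad\nu_h:=\tau h^d\sum_{n<N,\,j}\mathbb P(|X^{n,j}|\le1).$$
If $|X^{n,j}|\le1$, then $|O^{n,j}|\le1+2/\kappa$ or $|V^{n,j}|>2/\kappa$. Chebyshev's inequality gives
$$\nu_h\le\tau h^d\sum_{n<N,\,j}\mathbb P\big(|O^{n,j}|\le1+2/\kappa\big)+\tfrac14\nu_h .$$
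By Lemma 4.2 and dominated convergence, $\nu_h\to0$. This proves the first claim.

It remains to find the limit of $O_h$. Each coefficient $(O_h)_k$ is an Euler scheme for a scalar linear equation driven by $s_k\beta_{h,k}$, where $\beta_{h,k}$ now carries the factor $\sqrt{\tau/h^d}$. The invariance principle applies as in Lemma 2.9. By Gronwall's lemma, any finite set of coefficients then converges jointly to the Ornstein–Uhlenbeck coefficients of the stochastic heat equation.

The mean of $O_h(t)$ is bounded in $L^2$. By (4.1) and $\lambda_k^h\ge s_k^2\lambda_k$, the variance of $(O_h(t))_k$ is at most $(\kappa\lambda_k)^{-1}$. Since $s>0$ and $\sum_k\lambda_k^{-s-1}<\infty$, the high modes are uniformly small in $L^2(\Omega\times[0,T];H^{-s})$. ∎

## A Error estimate and uniqueness of solutions

Let $d=1$. We use the operator $B_h$ and the nonnegative quadratic form $\mathcal E$ from Lemma B.2. The associated bilinear form is denoted by $\mathcal E(\cdot\,;\cdot)$.

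**Theorem A.1.** *Let $\tilde\phi$ be admissible, and let $(X,Y,W)$ solve (1.1). Consider (1.2) with $D_h\le\frac14$, $x_h^0=A_hx_0$ and*
$$\sqrt{\tau/h}\,\xi^n=A_h\big(W(t_{n+1})-W(t_n)\big).$$
*Then $\mathbb E\sup_{t\le T}\|X_h(t)-X(t)\|_{H^{-1}}^2\le C(h+D_h)$.*

*Proof.* The $\xi^{n,j}$ are independent standard Gaussians, so Lemma 2.7 applies. For $t\in[t_n,t_{n+1}]$ put
$$\hat X(t)=X^n+(t-t_n)(\Delta_hY^n+\mu\mathbf 1)+A_h\big(W(t)-W(t_n)\big).$$
By (2.1),
$$d(B_hX)=(\Delta_hA_hY+B_h\mu)\,dt+B_h\,dW.$$
Combine (2.3) with the finite-dimensional Itô formula for $\|\hat X\|_{-1}^2-2\langle B_hX,\hat X\rangle_{-1}$. For $E(t)=\mathcal E(X(t),\hat X(t))$ this gives
$$\begin{aligned}dE={}&-2\Xi\,dt+2\langle\hat X-X^n,A_hY-Y^n\rangle_0\,dt+2\mathcal E(X,\hat X;\mu,A_h\mu)\,dt\\&+\sum_k\mathcal E(e_k,A_he_k)\,dt+2\sum_k\mathcal E(X,\hat X;e_k,A_he_k)\,d\beta_k,\end{aligned}$$
where
$$\Xi=\Psi(X)+\Psi^*(Y)+\langle X^n,Y^n\rangle_0-\langle B_hX,Y^n\rangle_0-\langle I_hX^n,Y\rangle .$$

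We have $\langle X^n,Y^n\rangle_0=\Psi(I_hX^n)+\Psi^*(I_hY^n)$. Young's inequality and Lemma B.2(iv) thus give $\Xi\ge0$. Next,
$$\mathbb E\|\hat X(t)-X^n\|_0^2\le C\big(D_h^2\,\mathbb E\|Y^n\|_0^2+\tau^2+hD_h\big).$$
By the Cauchy–Schwarz inequality and (2.7), the second term has $L^1(\Omega\times[0,T])$ norm at most $C(h+D_h)$.

By Lemma B.2(iii), $E(0)\le Ch$, and the third and fourth terms are bounded by $C\sqrt{hE}$ and $h$. The martingale has quadratic variation at most $4h\int E\,dt$. The Burkholder–Davis–Gundy inequality now gives
$$\mathbb E\sup_tE\le C(h+D_h)+C\big(h\,\mathbb E\sup_tE\big)^{1/2}.$$
The left side is finite, and hence at most $C(h+D_h)$.

Finally, $\|X-I_h\hat X\|_{H^{-1}}^2\le E$, and
$$\|I_h\hat X-X_h\|_{H^{-1}}\le2\max_n\sup_{t\in[t_n,t_{n+1}]}\big\|A_h\big(W(t)-W(t_n)\big)\big\|_{-1}.$$
The right side has fourth moment at most $CN\tau^2$. Its second moment is therefore at most $C\sqrt\tau\le Ch$. ∎

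**Corollary A.2.** *Two solutions driven by the same $W$ coincide, and the law of $(X,W)$ is unique.*

*Proof.* Take $N=Z^3$ in Theorem A.1. Then $X$ is the limit of measurable functions of $W$ that do not depend on the solution. The process $Y$ is determined by (2.1). ∎

## B Properties of the energy and the discrete spaces

**Lemma B.1.** *For $f\in H^{-1}$ and $\eta\in H_0^1$ we have $\langle f,\eta\rangle\le\Psi(f)+\Psi^*(\eta)$. For $f\in L^2$ we have $\Psi(f)=\int\psi(f)$. If $\Psi(f)<\infty$, then $f$ is a finite measure, and $f\in L^2$ when $\tilde\phi=\tilde\phi_2$.*

*Proof.* The function $\psi^*$ is even and convex, and it vanishes at zero. So $\Psi^*$ does not increase when its argument is mollified or decreased in modulus.

For the first claim, approximate $\eta$ by mollifications of the compactly supported functions $\operatorname{sgn}(\eta)(|\eta|-\varepsilon)_+$. In the second claim, "$\le$" is Young's inequality. For "$\ge$", test with mollifications of $\tilde\phi(f)1_{[\varepsilon,1-\varepsilon]}$.

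If $c>0$ is a value of $\tilde\phi$, then $\psi^*(c)<\infty$, and $\langle f,\eta\rangle\le\Psi(f)+\psi^*(c)$ whenever $|\eta|\le c$. This shows that $f$ is a finite measure. For $\tilde\phi_2$, use $\psi^*(y)\le\frac12(1+y^2)$ in the same way. ∎

**Lemma B.2.** *Define $B_h=\Delta_hA_h\Delta^{-1}$ on $H^{-2}$. For $f\in H^{-1}$ and $u\in\mathbb R^{Z-1}$ let*
$$\mathcal E(f,u)=\|f\|_{H^{-1}}^2-2\langle B_hf,u\rangle_{-1}+\|u\|_{-1}^2 .$$

*(i) For $\lambda\ge0$, $\sum_k(\lambda+\lambda_k)^{-1}(I_hu)_k^2\le q_\lambda(u)$. In particular $\|I_hu\|_{H^{-1}}\le\|u\|_{-1}$.*

*(ii) We have $\langle B_hf,u\rangle_{-1}=\langle f,I_hu\rangle_{H^{-1}}$. Moreover, $\mathcal E(f,u)$ dominates each of*
$$\|f-I_hu\|_{H^{-1}}^2,\qquad\|B_hf-u\|_{-1}^2,\qquad\big(\|f\|_{H^{-1}}-\|u\|_{-1}\big)^2.$$

*(iii) We have $\sum_k\mathcal E(e_k,A_he_k)\le h$, and $\mathcal E(f,A_hf)\le h\|f\|_{L^2}^2$ for $f\in L^2$.*

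*(iv) We have $\langle B_hf,u\rangle_0\le\Psi(f)+\Psi^*(I_hu)$.*

*Proof.* Extend functions oddly and $2$-periodically, and let $\Lambda(x)=h^{-2}(h-|x|)_+$.

(i) For $\eta\in H_0^1$, the difference quotients of $A_h\eta$ are $(\Lambda*\eta')(jh+\frac h2)$. Jensen's inequality gives $\|A_h\eta\|_1\le\|\eta'\|_{L^2}$, and likewise $\|A_h\eta\|_0\le\|\eta\|_{L^2}$. The left side of (i) equals
$$\sup_\eta\big(2\langle u,A_h\eta\rangle_0-\lambda\|\eta\|_{L^2}^2-\|\eta'\|_{L^2}^2\big).$$
This is at most $\sup_v\big(2\langle u,v\rangle_0-\lambda\|v\|_0^2-\|v\|_1^2\big)=q_\lambda(u)$. The case $\lambda=0$ is also proved in [2].

(ii) The identity follows from the definition of $B_h$. Together with (i), it gives $\|B_hf\|_{-1}\le\|f\|_{H^{-1}}$. Now expand the three squares.

(iii) We have $B_he_k=s_k^3e_k^h$. Hence $\mathcal E(e_k,A_he_k)$ equals $\lambda_k^{-1}$ if $Z$ divides $k$, and $2(1-s_k^2)/\lambda_k$ otherwise. This is at most $h^2/6$ for $k<Z$, and at most $2/\lambda_k$ for $k\ge Z$. The sum is therefore at most $(\frac16+\frac4{\pi^2})h\le h$. The second bound follows from the Cauchy–Schwarz inequality.

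(iv) Since $\Lambda''=h^{-2}(\delta_h+\delta_{-h}-2\delta_0)$, we have $\Delta^{-1}I_h\Delta_hu=\Lambda*I_hu\in H_0^1$. Hence $\langle B_hf,u\rangle_0=\langle f,\Lambda*I_hu\rangle$. Lemma B.1 and Jensen's inequality complete the proof. ∎
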